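# THE ZERO-TEMPERATURE THREE-STATE POTTS MODEL ON THE TRIANGULAR LATTICE DOES NOT FREEZE

Claude

*Autonomous unpublished manuscript*

In the zero-temperature Potts model, each site of a lattice repeatedly adopts the most common colour among its neighbours, and the basic question is whether the sites eventually stop changing. With three or more colours the domain walls can form a stable honeycomb, and it has long been asked whether domain growth is arrested in this way. We settle the question for three colours on the triangular lattice. Starting from independent uniform colours, almost surely every site takes every colour at arbitrarily large times. Moreover, for any i.i.d. initial colouring with three colours, the density of triple points tends to zero and the diameter of the domain containing the origin tends to infinity in probability.

**1. Introduction.** The zero-temperature Potts model is a standard model for the growth of grains in a metal, and for ordering after a quench in a system with $q$ equivalent phases; see Anderson, Srolovitz, Grest and Sahni [1]. This paper deals with $q=3$ on the triangular lattice $\mathbb T$, generated by three unit vectors $e_1,e_2,e_3$ with $e_1+e_2+e_3=0$.

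A configuration is a map $\sigma:\mathbb T\to\{1,2,3\}$. Each site has an independent Poisson clock of rate 1. When its clock rings, the site takes a colour that is most frequent among its six neighbours, chosen uniformly if there are several. This is the Glauber dynamics at temperature zero for the energy that counts edges with differently coloured endpoints. We write $\sigma_t$ for the configuration at time $t$, and say that a site *fixates* if its colour changes only finitely many times.

For $q=2$, the Ising model, the planar picture is well established. Nanda, Newman and Stein [7] proved that on $\mathbb Z^2$, from a symmetric i.i.d. start, no site fixates. Camia, De Santis and Newman [2] showed that the domain containing the origin grows without bound and that the local limits of the process consist of parallel stripes or a single colour. De Santis and Lelli [3] extended non-fixation to a class of planar graphs that includes $\mathbb T$. All of this rests on the fact that a finite Ising domain on these lattices can always be eroded.

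For $q\ge3$ that fact fails, since a corner is stable when it faces two different colours. For example, tile $\mathbb T$ by hexagons of seven sites and give adjacent hexagons different colours. Then no site ever changes. Lifshitz [6] and Safran [8] argued that such networks can pin the growth of domains in dimension $d$ once $q\ge d+1$, so that $q=3$ is the first planar case in question. Simulations indicate that the answer depends on the lattice. They show blocking on the square lattice for large $q$ and continued growth on the triangular lattice; see Sahni et al. [9] and Derrida, de Oliveira and Stauffer [5]. On finite triangular tori with $q=3$, however, Denholm and Redner [4] found that about one run in six ends in a frozen honeycomb. As far as we know, the question of fixation from a uniform start has not been decided rigorously on the square or the triangular lattice for any $q\ge3$.

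Our aim is to decide it for $q=3$ on $\mathbb T$. A *cell* is a connected component of the set of sites of one colour, and $C_0$ denotes the cell containing the origin. By a *triangle* we mean a face of $\mathbb T$, and a *junction* is a triangle whose vertices have three different colours. A configuration is *striped* if, for some $i$, it is constant along every lattice line parallel to $e_i$. In particular, constant configurations are striped.

THEOREM 1.1. *For the zero-temperature three-state Potts model on $\mathbb T$, started from independent uniform colours, the following hold.*

(a) *Almost surely, every site takes each of the three colours at arbitrarily large times. In particular, no site fixates.*

(b) *Every weak limit point, as $t\to\infty$, of the law of $\sigma_t$ is concentrated on striped configurations. In particular, the probability that a given triangle is a junction tends to $0$, and the diameter of $C_0$ tends to infinity in probability.*

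Thus the honeycombs are stable, but the infinite system is never trapped in one. The reason is roughly as follows. If junctions kept a positive density, Euler's formula would supply bounded cells with at most six junctions. At large times, such a cell can no longer change, and it forces the whole network of walls attached to it to be a honeycomb. A three-coloured honeycomb carries a global sign, which is reversed by the map $x\mapsto-x$. By ergodicity and symmetry, both signs would have to occur, and the plane has no room for two disjoint honeycombs. The argument uses no monotonicity or correlation inequality.

Two questions are left open. We do not show that the limit points in (b) are concentrated on constant configurations, although we expect this. Nor do we treat $q\ge4$, where the colouring of a honeycomb need not carry a global sign.

Section 2 describes the configurations that can occur at large times and records a form of Euler's formula. Section 3 contains the deterministic results on honeycombs. In Section 4 we show that the junctions disappear, and in Section 5 that what remains is striped. Section 6 completes the proof and treats nonuniform initial laws.

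**2. The process at large times.** From now on, the initial colours are i.i.d. with an arbitrary law on $\{1,2,3\}$ unless otherwise stated. We construct the process from the initial colours, the clocks, and independent uniform variables that break ties. It is then a translation-equivariant function of an i.i.d. family, so every nonzero translation acts ergodically on it. Its law is also invariant under $x\mapsto-x$.

A *move* at $x$ changes the colour of $x$ to a different colour that is most frequent among the neighbours of $x$. It is *lowering* if the new colour is strictly more frequent there than the old one. A site is *stable* if no move at it is possible, and *unstable* otherwise. Since there are six neighbours and three colours,

$$
\text{a stable site has at least 3 neighbours of its own colour and at most 2 of any other.}\tag{1}
$$

A configuration is *reachable* from $\sigma$ if it is obtained from $\sigma$ by a finite, possibly empty, sequence of moves. We call $\sigma$ *inert* if no configuration reachable from it admits a lowering move. In an inert configuration, the colour of each site is a most frequent colour among its neighbours. Moves preserve inertness. The set of inert configurations is closed in the product topology, because a failure of inertness is witnessed by finitely many sites.

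The following proposition combines the energy argument of [7] with a local modification argument of the kind used in [2].

PROPOSITION 2.1. *Almost surely, every limit point of $\sigma_t$ as $t\to\infty$ is inert. Every weak limit point of the law of $\sigma_t$ is translation invariant and concentrated on inert configurations.*

PROOF. Let $u(t)=\sum_{i=1}^3\mathbf P(\sigma_t(0)\ne\sigma_t(e_i))$, so that $0\le u\le3$. No move increases the number of edges with differently coloured endpoints, and a lowering move decreases it by at least 1. By translation invariance, $-u'(t)$ is at least the expected rate of lowering moves at the origin. The expected total number of such moves is therefore at most 3. Almost surely, then, each site makes finitely many lowering moves.

Call a colouring $\xi$ of a finite set $\Lambda$ *bad* if it admits a finite sequence of moves that ends in a lowering move and uses only sites of $\Lambda$ whose neighbours all lie in $\Lambda$. A configuration is inert exactly when none of its finite restrictions is bad.

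Fix a bad $\xi$. Put $T_0=0$, and let $T_{k+1}$ be the first time $t\ge T_k+1$ at which $\sigma_t$ agrees with $\xi$ on $\Lambda$. Given the past at a finite time $T_k$, $k\ge1$, there is a probability at least $\delta(\xi)>0$ that the updates in $\Lambda$ during the next unit of time are precisely the prescribed moves. By Lévy's conditional Borel–Cantelli lemma, infinitely many lowering moves occur in $\Lambda$ almost surely on the event that all the $T_k$ are finite. That event therefore has probability 0.

Hence $\xi$ is almost surely absent at all large times, and its probability at time $t$ tends to 0. There are countably many bad colourings, and both assertions follow. $\square$

Next we determine what an unstable site can look like. The letters $\alpha,\beta,\gamma$ will denote the three colours in some order.

LEMMA 2.2. *Let $x$ be unstable in an inert configuration. In cyclic order, the colours of its neighbours are $\alpha\alpha\alpha\beta\beta\beta$ or $\alpha\alpha\beta\beta\gamma\gamma$. The colour of $x$ occurs among them, and $x$ can be moved to any other colour that occurs among them.*

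PROOF. The colour of $x$ is most frequent among its neighbours, and so is some other colour. The frequencies are therefore $(3,3,0)$ or $(2,2,2)$, which gives the last sentence of the lemma.

Let $y_0,\dots,y_5$ be the neighbours in cyclic order. Call $y_k$ *isolated* if its colour differs from those of $y_{k-1}$ and $y_{k+1}$. It suffices to show that no neighbour is isolated.

Suppose that $y_1$ is isolated and has colour $\beta$. We claim that its three *outer* neighbours, those other than $x,y_0,y_2$, all have colour $\beta$. Suppose not. If $y_0$ and $y_2$ have the same colour, give $x$ that colour. Otherwise they have colours $\alpha$ and $\gamma$, and we give $x$ the colour of an outer neighbour that is not $\beta$. In either case $y_1$ has at most two neighbours of colour $\beta$ and at least three of one other colour. This contradicts inertness and proves the claim.

Now give $x$ colour $\beta$. Then $y_0$ has three neighbours of colour $\beta$, namely $x$, $y_1$ and an outer neighbour of $y_1$. Its other three neighbours, including $y_5$, must have its own colour. Likewise $y_3$ has the colour of $y_2$. Since $\beta$ occurs at least twice around $x$, the site $y_4$ has colour $\beta$ and is isolated. By the claim applied to $y_4$, the site $y_5$ has three neighbours of colour $\beta$, so it can be moved to $\beta$. After this move $y_0$ has four neighbours of colour $\beta$, contradicting inertness. $\square$

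The last tool is Euler's formula, which underlies the classical rule that the cells of a planar froth have six sides on average. Let $W\subset\mathbb T$. An edge with exactly one endpoint in $W$ is *convex* for $W$ if neither of the two common neighbours of its endpoints lies in $W$. It is *concave* if both do.

For finite $W$, let $N_k(W)$ be the number of triangles with exactly $k$ vertices in $W$, for $k=1,2,3$. Let $E(W)$ be the number of edges with both endpoints in $W$, and put

$$h(W)=|W|-E(W)+N_3(W).$$

The function $h$ is additive over connected components. If $W$ is connected, then $h(W)\le1$ by Euler's formula, since the triangles counted by $N_3$ are among the bounded faces of the graph on $W$.

Counting incidences gives $N_1+2N_2+3N_3=6|W|$ and $N_2+3N_3=2E$. Also, each triangle counted by $N_1$ or $N_2$ has exactly two edges leaving $W$. Consequently,

$$
\#\{\text{convex edges}\}-\#\{\text{concave edges}\}=N_1(W)-N_2(W)=6h(W).\tag{2}
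$$

Under a translation-invariant law, the *density* of a type of site, edge or triangle is its expected number per site. The density of a class of finite cells is $\mathbf E[|C_0|^{-1};\,C_0\text{ is in the class}]$.

LEMMA 2.3. *Consider a translation-invariant law on configurations. Let $c_\alpha^+$ and $c_\alpha^-$ be the densities of convex and concave edges for the set of sites of colour $\alpha$. Let $g_\alpha$ be the density of finite cells $C$ of colour $\alpha$ with $h(C)=1$, and let $J$ be the density of junctions. Then*

$$
c_\alpha^+-c_\alpha^-\le6g_\alpha\qquad\text{and}\qquad J\le2(g_1+g_2+g_3).
$$

PROOF. Let $W$ be the set of sites of colour $\alpha$ in an $n\times n$ rhombus. Then $h(W)$ is at most the number of components of $W$ with $h=1$. All but $O(n)$ of the components are finite cells, so $\mathbf E\,h(W)\le n^2g_\alpha+O(n)$. Taking expectations in (2) and letting $n\to\infty$ gives the first inequality.

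By the same computation, $c_\alpha^+-c_\alpha^-$ is the density of triangles with exactly one vertex of colour $\alpha$ minus the density of those with exactly two. Sum this over the colours. A triangle with one or two colours contributes 0, and a junction contributes 3. Thus $3J\le6(g_1+g_2+g_3)$. $\square$

**3. Hexagons and honeycombs.** This section is deterministic. For a cell $C$, let $\bar C$ consist of $C$ and all its neighbours, and let $j(C)$ be the number of junctions with a vertex in $C$. We call $C$ *plain* if it is finite, $h(C)=1$ and $j(C)\le6$. Whether a set $C$ is a plain cell depends only on the colours on $\bar C$.

PROPOSITION 3.1. *If $C$ is a plain cell of an inert configuration, then $j(C)=6$ and every site of $\bar C$ is stable.*

PROOF. We use induction on $n=|C|$, for all inert configurations at once. An inert configuration has no cell of size 1. Let $n\ge2$, and let $\alpha$ be the colour of $C$.

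*Step 1: the sites of $C$ are stable.* Suppose that $x\in C$ is unstable, and make a move at $x$. By Lemma 2.2, the neighbours of $x$ in $C$ form an arc of $k\in\{2,3\}$ sites. Hence $C'=C\setminus\{x\}$ is a cell of the new configuration. It has lost one site, $k$ edges and $k-1$ triangles, so $h(C')=1$.

If $k=3$, no junction contains $x$, either before or after the move. If $k=2$, exactly one junction contains $x$ before the move and exactly one after it, and the latter has a vertex in $C'$. So $j(C')=j(C)$, and $C'$ is plain. But $x$ is adjacent to $C'$ and is still unstable, contrary to the induction hypothesis.

*Step 2: the junctions of $C$.* Call $x\in C$ a *corner* if it is an endpoint of a convex edge for $C$. This notion depends only on the set $C$. A corner has three consecutive neighbours outside $C$. By Step 1 and (1), these are its only neighbours outside $C$, and they do not all have the same colour. So each corner lies on exactly one convex edge and in at least one junction.

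A junction has at most one vertex in $C$. By (2), the number of corners is 6 plus the number of concave edges. Since $j(C)\le6$, we conclude that $j(C)=6$, that there are no concave edges, and that

$$
\text{each corner lies in exactly one junction, and the other sites of }C\text{ lie in none.}\tag{3}
$$

Steps 1 and 2 apply to every plain cell of size $n$ in every inert configuration.

*Step 3: the neighbours of $C$ are stable.* Suppose that $z\in\bar C\setminus C$ is unstable. By Lemma 2.2, its neighbours of colour $\alpha$ form an arc, which is contained in $C$. An arc of three sites would give a concave edge. Hence the colours around $z$ are $\alpha\alpha\beta\beta\gamma\gamma$, and $z$ can be switched between $\beta$ and $\gamma$.

Let $x$ and $x'$ be the two sites of the arc, with $x$ next to the pair of colour $\gamma$. When $z$ has colour $\beta$, the only junction containing $z$ contains $x$. When $z$ has colour $\gamma$, the only junction containing $z$ contains $x'$. Thus $C$ is a plain cell in two inert configurations in which $x$ lies in different numbers of junctions. This contradicts (3). $\square$

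Call a triangle *rigid* in $\sigma$ if its three vertices are stable in every configuration reachable from $\sigma$. Applying Proposition 3.1 after each move of a sequence shows that the colours on $\bar C$ never change. Therefore

$$
\text{in an inert configuration, every triangle with a vertex in a plain cell is rigid.}\tag{4}
$$

We now attach a sign to a junction whose vertices $a,b,c$ are stable. Let their colours be $\alpha,\beta,\gamma$, respectively. Let

$$c'=a+b-c,\qquad a'=b+c-a,\qquad b'=c+a-b$$

be the remaining vertices of the three adjacent triangles. By (1) at $a$, one of $b',c'$ has colour $\alpha$. Similarly, one of $c',a'$ has colour $\beta$, and one of $a',b'$ has colour $\gamma$. It follows that

$$
(\sigma(c'),\sigma(a'),\sigma(b'))=(\alpha,\beta,\gamma)\quad\text{or}\quad(\beta,\gamma,\alpha).\tag{5}
$$

Each of the three adjacent triangles therefore has exactly one monochromatic edge. Oriented away from the junction, these edges are $b-c,\ c-a,\ a-b$ in the first case, and $a-c,\ b-a,\ c-b$ in the second. We call them the *directions* of the junction. They form either the set $\{e_1,e_2,e_3\}$ or the set $\{-e_1,-e_2,-e_3\}$, and we put $\tau=1$ or $\tau=-1$ accordingly. Put $\omega=1$ if the colours $1,2,3$ appear counterclockwise on the junction, and $\omega=-1$ otherwise.

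The *sign* of the junction is $\tau\omega$. By (5), it is determined by the colours of any one vertex and its neighbours. The map $x\mapsto-x$ preserves $\omega$ and reverses $\tau$, so it reverses the sign.

PROPOSITION 3.2. *In an inert configuration, all rigid junctions have the same sign.*

For the proof, let $\Gamma$ be the graph whose vertices are the triangles with at least two colours. Two of them are adjacent if they share an edge with differently coloured endpoints. We draw $\Gamma$ in the plane by joining the centres of adjacent triangles. Junctions have degree 3 in $\Gamma$, and the other vertices have degree 2.

LEMMA 3.3. *In an inert configuration, if a component of $\Gamma$ contains a rigid triangle, then all its triangles are rigid.*

PROOF. Let $abc$ be rigid, with $a$ of colour $\alpha$ and $b$ of colour $\beta$. We must show that $c'=a+b-c$ is stable in every reachable configuration. If it is not, Lemma 2.2 gives two reachable configurations that differ only at $c'$, where their colours are $\alpha$ and $\beta$. The sites $a,b,c$ are stable in both and keep their colours.

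If $c$ has colour $\alpha$, then $b$ has three neighbours of colour $\alpha$ in the first configuration, contradicting (1). The case where $c$ has colour $\beta$ is symmetric. If $c$ has colour $\gamma$, then (5) shows that the two configurations also differ at $a'$, again a contradiction. $\square$

Consider a component of $\Gamma$ in which all vertices of all triangles are stable. Suppose that two of its two-coloured triangles $abc$ and $abc'$ are adjacent in $\Gamma$. By (1), the sites $c$ and $c'$ have different colours, so the monochromatic edges of the two triangles are parallel. A maximal chain of two-coloured triangles therefore runs straight along the strip between two adjacent lattice lines, with a fixed colour on each side. We call such a chain a *wall*.

At each end, a wall either continues forever or meets a junction, which is the next triangle in the strip. By (5), three walls leave each junction, one in each of its directions.

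PROOF OF PROPOSITION 3.2. By Lemma 3.3, the description above applies to any component of $\Gamma$ that contains a rigid junction.

Suppose that a wall of such a component joins two junctions. It leaves one in some direction $v$ and the other in direction $-v$, so their values of $\tau$ are opposite. As we walk along the wall, the colours on the left and on the right stay fixed. The third colour lies behind us at the first junction and ahead of us at the second, so the values of $\omega$ are opposite as well. Hence the sign is constant on the component.

It remains to show that there is at most one such component. Start at one of its junctions and fix $i\ne k$. Follow the walls, leaving each junction with $\tau=1$ in direction $e_i$ and each junction with $\tau=-1$ in direction $-e_k$. The resulting path consists of infinitely many walls or ends with an infinite one.

The centres of the junctions at the two ends of a finite wall are $m\ge2$ steps apart in $\Gamma$. Their displacement along the strip is $m/2$. Across the strip it is 0 for even $m$, and has size $\sqrt3/6$ for odd $m$. The displacement therefore makes an angle of at most $\arctan(\sqrt3/9)<11^\circ$ with the direction of the wall. Both $e_i$ and $-e_k$ make an angle of $30^\circ$ with $e_i-e_k$. So the path tends to infinity within bounded distance of the cone of half-angle $41^\circ$ around $e_i-e_k$.

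The six vectors $e_i-e_k$ are spaced $60^\circ$ apart. Stop the six paths when they first hit a circle of large radius $R$ centred at the origin. Their union is a connected subset of the disc, and their endpoints cut the circle into arcs of angle at most $142^\circ+o(1)$ as $R\to\infty$.

Suppose that a second component contains a rigid junction, and make the same construction in it, with the same large $R$. The two connected sets are disjoint, so their endpoints cannot interlace on the circle. All endpoints of the second thus lie in a single arc cut out by the first, of angle less than $180^\circ$. The complementary arc has angle greater than $180^\circ$ and contains no endpoint of the second set. This is a contradiction. $\square$

**4. The disappearance of junctions.** We now return to the process.

PROPOSITION 4.1. *The density $J(t)$ of junctions in $\sigma_t$ tends to $0$ as $t\to\infty$.*

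The main step is the next lemma. Its proof plays ergodicity against a symmetry of the lattice, as was done for horizontal and vertical Ising stripes in [7].

LEMMA 4.2. *For every $M<\infty$, almost surely, the set of times at which $C_0$ is a plain cell with at most $M$ sites is bounded.*

PROOF. We work on the event that all limit points of $\sigma_t$ are inert. Call a finite set $C$ *permanent* if, from some time on, it is a plain cell and the colours on $\bar C$ do not change.

We first show that permanent sets do not exist. A permanent set $C$ is a plain cell in every limit point. By Proposition 3.1 and (4), it has six junctions there, all rigid. Their signs are determined by the final colours on $\bar C$. Let $G_+$ be the event that some permanent set has a junction of sign $+1$, and define $G_-$ similarly.

These events are translation invariant, so each has probability 0 or 1. The symmetry $x\mapsto-x$ shows that their probabilities are equal. They cannot both occur, since a limit point exists by compactness and would then violate Proposition 3.2. Hence both have probability 0, and almost surely there is no permanent set.

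Now suppose that the set of times in the lemma is unbounded. There are finitely many choices for a cell $C\ni0$ with at most $M$ sites and a colouring $\xi$ of $\bar C$. So one such pair, with $C$ plain, occurs at arbitrarily large times. Since $C$ is not permanent, the colouring of $\bar C$ leaves $\xi$ infinitely often, and infinitely often it does so by a move at the same site $x\in\bar C$.

Take times just before these moves and pass to a convergent subsequence of the configurations. The limit is inert, agrees with $\xi$ on $\bar C$, and has $x$ unstable. This contradicts Proposition 3.1. $\square$

PROOF OF PROPOSITION 4.1. Fix $t$. Let each junction send mass 1 to each finite cell that it meets, divided equally among the sites of that cell. By translation invariance, the expected mass received by the origin equals the expected mass sent per site. Hence

$$
\mathbf E\bigl[\,j(C_0)/|C_0|;\ |C_0|<\infty\,\bigr]\le3J(t).
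$$

The finite cells with $j\ge7$ thus have density at most $3J(t)/7$. By Lemma 2.3, the finite cells with $h=1$ have density at least $J(t)/2$. So the plain cells have density at least $J(t)/14$, and for every $M$,

$$
\frac{J(t)}{14}\le\frac1M+\mathbf P\bigl(\text{at time }t,\ C_0\text{ is plain and }|C_0|\le M\bigr).
$$

The last probability tends to 0 by Lemma 4.2. Let $t\to\infty$ and then $M\to\infty$. $\square$

**5. Configurations without junctions.** An inert configuration without junctions need not be striped. For instance, it may consist of two cells separated by a staircase. Translation invariance rules this out.

PROPOSITION 5.1. *A translation-invariant law that is concentrated on inert configurations without junctions is concentrated on striped configurations.*

PROOF. Let $\mathcal M$ be the set of such laws, and fix a colour $\alpha$. In an inert configuration without junctions, a finite cell with $h=1$ would be plain with $j=0$, which Proposition 3.1 excludes. Lemma 2.3 therefore gives

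$$
c_\alpha^+(\nu)\le c_\alpha^-(\nu)\qquad\text{for all }\nu\in\mathcal M.\tag{6}
$$

In such a configuration $\sigma$, let $U$ be the set of sites that do not have colour $\alpha$ but have at least three neighbours of colour $\alpha$. These sites are unstable. By Lemma 2.2, the colours around a site of $U$ are $\alpha\alpha\alpha\beta\beta\beta$, where $\beta$ is its own colour. The sites of $U$ thus correspond one-to-one to the concave edges for the set of sites of colour $\alpha$. No two sites of $U$ are adjacent, since moving one of them to $\alpha$ would give the other four neighbours of colour $\alpha$.

Let $\Phi\sigma$ be obtained by giving colour $\alpha$ to all of $U$. This can be done one move at a time, so $\Phi\sigma$ is a limit of inert configurations and is inert. No junction is created. Since $\Phi$ commutes with translations, it maps $\mathcal M$ into itself.

In $\Phi\sigma$, each site of $U$ has colour $\alpha$ and three consecutive neighbours of another colour, so it lies on a convex edge. Together with (6), this gives

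$$
c_\alpha^-(\Phi\nu)\ge c_\alpha^+(\Phi\nu)\ge c_\alpha^-(\nu).
$$

Passing from $\nu$ to $\Phi\nu$ increases the density of colour $\alpha$ by $c_\alpha^-(\nu)$. After $n$ iterations, that density has therefore increased by at least $n\,c_\alpha^-(\nu)$. As it cannot exceed 1, we get $c_\alpha^-(\nu)=0$.

This holds for all three colours, so $\nu$-almost surely no site has the first pattern of Lemma 2.2. The second pattern would produce a junction. Hence all sites are stable.

By the description following Lemma 3.3, each component of $\Gamma$ is now a wall that fills an entire strip. Two strips in different directions share a triangle, and a two-coloured triangle has only one monochromatic edge. All walls are therefore parallel to one vector $e_i$. Every edge with differently coloured endpoints crosses a wall, so no such edge is parallel to $e_i$. The configuration is striped. $\square$

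**6. Concluding remarks.** We can now assemble the proof of the main result.

PROOF OF THEOREM 1.1. By Propositions 2.1 and 4.1, every weak limit point of the law of $\sigma_t$ satisfies the hypothesis of Proposition 5.1. It is therefore concentrated on striped configurations. For $L<\infty$, let $I_i=\{ne_i:|n|\le L\}$. By compactness,

$$
\lim_{t\to\infty}\mathbf P(\sigma_t\text{ is constant on at least one of }I_1,I_2,I_3)=1.\tag{7}
$$

This proves (b).

For (a), let $S_\alpha$ be the set of sites that never have colour $\alpha$ after some finite time. Suppose that $\mathbf P(0\in S_\alpha)>0$ for some $\alpha$. By the symmetry between the colours, this holds for all three. Translation by $e_i$ is ergodic, so almost surely the line $\mathbb Ze_i$ meets each of $S_1,S_2,S_3$.

Choose $L$ so that, with probability at least $1/2$, each of $I_1,I_2,I_3$ meets each of $S_1,S_2,S_3$. On that event, none of the three segments is monochromatic at any sufficiently large time. This contradicts (7). Hence $S_1,S_2,S_3$ are almost surely empty. $\square$

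The proof uses little about the update rule beyond its locality and symmetries. It needs only that updates never increase the energy and that every move has positive rate. Theorem 1.1 therefore also holds for the zero-temperature Metropolis dynamics, in which a site proposes a uniform colour and accepts it unless the energy would increase.

Finally, the symmetry between the initial colours was used only for (a). Without it, we still find that no mixture of colours can be frozen in.

THEOREM 6.1. *For any i.i.d. initial colouring with colours in $\{1,2,3\}$, the conclusion of Theorem 1.1(b) holds. Moreover, if the origin fixates at colour $\alpha$ with positive probability, then $\mathbf P(\sigma_t(0)=\alpha)\to1$. In particular, sites can fixate at no more than one colour.*

PROOF. The proofs of Theorem 1.1(b) and (7) apply unchanged. Suppose that the origin fixates at $\alpha$ with positive probability, and let $\varepsilon>0$. By ergodicity, we can choose $L$ and then $t_0$ so that, with probability at least $1-\varepsilon$, each of $I_1,I_2,I_3$ contains a site that has colour $\alpha$ at all times after $t_0$. On this event, any of the three segments that is monochromatic at a time $t>t_0$ has colour $\alpha$. Each segment contains the origin, so (7) gives $\liminf_t\mathbf P(\sigma_t(0)=\alpha)\ge1-\varepsilon$. $\square$
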